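# Completeness of ring wormholes: a sharp criterion and its failure in five dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which members of an infinite family of rotating Einstein-Maxwell-scalar ring wormholes are causally complete. The family contains the electromagnetic dipole wormhole, its NUT generalization and all their higher multipole analogues. Completeness of null geodesics, of time-like geodesics and of observers with bounded acceleration are each equivalent to one explicit condition on the parameters. For the dipole wormhole this proves the completeness suggested by earlier numerical work and settles the open case of accelerated observers. The protection has limits. Every complete member has incomplete space-like geodesics, and its ring can be reached by test particles of arbitrarily small charge. Its Kaluza-Klein lift is time-like, null and space-like incomplete, with diverging five-dimensional curvature. For slow rotation, we also construct incomplete trajectories that arrive from infinity.

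## I. Introduction

Unbounded curvature and incompleteness are different ways for a space-time to be singular, and neither implies the other. Incompleteness itself depends on the curves used to test it. Geroch constructed a geodesically complete space-time that an observer of bounded acceleration can leave in finite proper time [1]. In the other direction, Olmo, Rubiera-Garcia and Sanchez-Puente found spherical wormholes in modified gravity that have divergent curvature and are nevertheless complete for free and accelerated observers [2].

Rotating ring wormholes raise the same question within General Relativity. Their throat is bounded by a curvature singularity, and the proposal known as wormhole cosmic censorship holds that geodesics cannot touch it [3]. Analytic support has come from slow-rotation limits in which the geodesic equation separates [4, 5]. These limits fail near the ring.

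Del Águila and Matos [6] went beyond that approximation for the electromagnetic dipole wormhole of [5], whose metric contains a constant $k$ with a sign fixed by the scalar coupling. For $k\ge0$ they found incomplete geodesics inside the throat, and concluded that such curves do not extend to infinity. For $k<0$ they gave numerical evidence of causal geodesic completeness and proposed a Kaluza-Klein explanation of it. They left open the case of bounded acceleration.

Bixano and Matos have since added a NUT parameter to the solution [7, 8] and constructed conformal diagrams of two-dimensional slices [9]. The review [10] describes the ring of these solutions as unreachable by geodesics. Those arguments use numerically integrated geodesics or curves of fixed polar angle. We know of no proof that covers all causal geodesics of the exact metrics.

In this paper we solve the problem for a family containing all of these dipole and NUT solutions. Its members have a multipole order $N\ge0$, a dipole parameter $a$, a NUT parameter $b$ and a coupling parameter $\beta$. We prove that null, time-like and bounded-acceleration completeness each hold if and only if

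$$N=0\quad\text{and}\quad\beta\,(a^2-b^2)>0. \tag{1}$$

For the wormhole of [6] this condition is $k<0$.

Section II presents the solutions, and section III proves the criterion. Section IV treats space-like geodesics, charged particles and trajectories arriving from infinity. The five-dimensional space-time is examined in section V, and section VI collects the results.

## II. Overview of the Wormholes

The Lagrangian is $R-2\varepsilon\nabla_\mu\Phi\nabla^\mu\Phi-e^{-2\alpha\Phi}F_{\mu\nu}F^{\mu\nu}$ with $\alpha\neq0$. The scalar is a dilaton for $\varepsilon=1$ and a phantom for $\varepsilon=-1$. We take the radius of the ring as the unit of length. Oblate spheroidal coordinates $x\in\mathbb R$, $|y|\le1$ then cover the Weyl half-plane twice through

$$\rho=\sqrt{(x^2+1)(1-y^2)},\qquad z=xy .$$

The throat is $x=0$, and the ring $x=y=0$ is removed.

Every axisymmetric harmonic function $\psi$ generates a solution [11, 7],

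$$ds^2=-(dt+\Omega\,d\varphi)^2+h+\rho^2d\varphi^2,\qquad h=e^K(d\rho^2+dz^2), \tag{2}$$

with $\Phi=\psi/\alpha$ and $A=-\tfrac12e^\psi(dt+\Omega\,d\varphi)$, where

$$\Omega_\rho=-\rho\psi_z,\quad \Omega_z=\rho\psi_\rho,\quad K_\rho-iK_z=\beta\rho(\psi_\rho-i\psi_z)^2,\quad \beta=\frac{2\varepsilon}{\alpha^2}-\frac12 . \tag{3}$$

Thus $\beta>0$ exactly for a dilaton with $\alpha^2<4$. Coordinate subscripts denote derivatives, and from now on $\nabla$ applied to a function is the flat gradient in $(\rho,z)$.

Let $\zeta=x+iy$, so that $\zeta^2=\rho^2+(z+i)^2$. We use Appell's harmonic function $1/\zeta$ [12] and its multipoles:

$$\psi=\operatorname{Re}\sum_{j=0}^NB_j\,\partial_z^j\frac1\zeta,\qquad \Omega=-\operatorname{Re}\sum_{j=0}^NB_j\,\partial_z^j\frac{z+i}{\zeta}. \tag{4}$$

Here $B_j\in\mathbb C$, $B_N\ne0$ and $B_0=b+ia$. For $N=0$ this is the solution of [8],

$$\psi=\frac{ay+bx}{x^2+y^2},\qquad \Omega=\frac{ax(1-y^2)-by(x^2+1)}{x^2+y^2}.$$

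The case $b=0$ is the dipole wormhole, with $k=-\beta a^2/4$. The case $a=0$ is the first solution of [7].

The closed one-form $dK$ given by (3) vanishes on the axes $y=\pm1$ and has norm $O(|x|^{-3})$ at infinity. Hence $K$ is single valued, and we normalize it to vanish on both axes and at infinity. It is bounded away from the ring.

On the axes $\Omega=\mp b$. If $b\ne0$ we give $t$ the period $4\pi|b|$, following Misner [13], so that $t\mp b\varphi$ is a regular coordinate near $y=\pm1$. In all cases (2) is then a smooth space-time on which $dt+\Omega\,d\varphi$ is a smooth one-form.

To describe the ring, put

$$w=\rho-1+iz=re^{i\vartheta},\qquad \nu=N+\tfrac12,$$

with $\vartheta$ of period $4\pi$. Since $\zeta^2=w(2+\bar w)$, we have $\psi=\operatorname{Re}(f_1w^{-\nu})$ and $\Omega=\operatorname{Im}(f_2w^{-\nu})$. The functions $f_1,f_2$ are smooth at $w=0$ and share there a value $C\ne0$. For $N=0$ this value is $C=(b+ia)/\sqrt2$. Writing $\Psi=Cw^{-\nu}$ and integrating (3), we obtain

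$$\psi+i\Omega=\Psi\,[1+O(r)],\qquad \psi_\rho-i\psi_z=-\frac{\nu\Psi}{w}\,[1+O(r)], \tag{5}$$

$$K=-\frac{\beta\nu^2}{2\nu+1}\operatorname{Re}\frac{\Psi^2}{w}+O(r^{-2\nu}). \tag{6}$$

The remainders are uniform in $\vartheta$ and keep their order under $r\partial_r$ and $\partial_\vartheta$. The trace of the Einstein equations gives

$$R=2\varepsilon\alpha^{-2}e^{-K}|\nabla\psi|^2, \tag{7}$$

which is unbounded near the ring for every member of the family. Below, $c$ denotes positive constants that may change from line to line.

## III. Free and Accelerated Observers

Consider a curve with parameter $\lambda$ and tangent $u$. Set $\kappa=g(u,u)$, $\mathcal E=-g(u,\partial_t)$ and $\mathcal L=g(u,\partial_\varphi)$. Then

$$|\dot w|_h^2+\frac{(\mathcal L+\Omega\mathcal E)^2}{\rho^2}=\mathcal E^2+\kappa . \tag{8}$$

The isometry $(t,\varphi)\to(-t,-\varphi)$ lets us restrict attention to future-directed causal curves, for which $\mathcal E>0$. In terms of the impact parameter $\ell=\mathcal L/\mathcal E$, they satisfy

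$$|\dot w|_h\le\mathcal E,\qquad |\Omega+\ell|\le\rho . \tag{9}$$

A curve with bounded $\ell$ can therefore approach the ring only inside thin channels where $\Omega$ is bounded. These are analogous to Störmer's allowed regions for a charge in a dipole field [14]. Completeness will depend on the behavior of $K$ in these channels.

### III.A. Channels of infinite length

Assume (1). In a region $|\Omega|\le\Omega_0$, equation (5) gives $\operatorname{Im}\Psi=O(1)$, while $|\Psi|=|C|r^{-1/2}$. Hence $\Psi^4=|C|^4r^{-2}[1+O(r^{1/2})]$. Since $\Psi^2/w=\Psi^4/C^2$, equation (6) becomes

$$K=\frac{\beta(a^2-b^2)}{16r^2}+O(r^{-3/2})\qquad\text{on }|\Omega|\le\Omega_0 . \tag{10}$$

Let $\gamma$ be defined on a finite interval $[0,\lambda_*)$. Suppose it is either a causal geodesic, or a $C^2$ unit time-like curve whose acceleration $\mathfrak a=\nabla_uu$ satisfies $\int|\mathfrak a|\,d\lambda<\infty$. We show that $\gamma$ has an endpoint.

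On a geodesic, $\mathcal E$ and $\ell$ are constant. On an accelerated curve, Killing's equation gives $\dot{\mathcal E}=-g(\mathfrak a,\partial_t)$ and $\dot{\mathcal L}=g(\mathfrak a,\partial_\varphi)$. The part of $\partial_t$ orthogonal to $u$ has norm $\sqrt{\mathcal E^2-1}$. Thus $|\dot{\mathcal E}|\le|\mathfrak a|\mathcal E$, an estimate due to Chakrabarti, Geroch and Liang [15], and $\mathcal E$ is bounded. Because $K$ is bounded for $r\ge1$, the first inequality in (9) then bounds $r$ and $\rho$ from above.

The same estimate does not control $\mathcal L$, because the norm of $\partial_\varphi$ is unbounded near the ring. We work instead with $\ell$, which obeys

$$\dot\ell=\frac{g(\mathfrak a,Y)}{\mathcal E},\qquad Y=\partial_\varphi+\ell\,\partial_t .$$

By the definition of $\ell$ we have $g(u,Y)=0$. So $Y$ and $\mathfrak a$ both lie in the positive definite space $u^\perp$. Moreover $g(Y,Y)=\rho^2-(\Omega+\ell)^2\le\rho^2$. The Cauchy-Schwarz inequality and $\mathcal E\ge1$ give

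$$|\dot\ell|\le\rho\,|\mathfrak a| . \tag{11}$$

No singular metric function appears in this bound. It follows that $\ell$ is bounded along $\gamma$, and by (9) so is $\Omega$.

Equation (10) now applies. For small $r$ it yields $e^{c/r^2}|\dot r|\le\mathcal E$. The integral of $e^{c/r^2}$ diverges at $r=0$, so $r$ has a positive lower bound along $\gamma$.

The spatial projection of $\gamma$ therefore stays in a compact set. Also, $\gamma$ has speed at most $\sqrt2\,\mathcal E$ in the $t$-independent Riemannian metric $g+2(dt+\Omega\,d\varphi)^2$. Hence it has an endpoint, and a geodesic with an endpoint can be continued. We have proved the following.

**Theorem 1.** *If (1) holds, all null and time-like geodesics are complete. Moreover, a time-like curve without a future (or past) endpoint and with finite proper time in that direction has infinite integrated acceleration. In particular, all observers of bounded acceleration are complete.*

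No causality assumption was used, which matters because closed time-like curves occur near the ring [9]. Minguzzi and Suhr proved, also without causality assumptions, that a smooth time-like geodesically complete space-time has no extension with a continuous metric [16]. The wormholes satisfying (1) are therefore $C^0$-inextendible.

### III.B. Channels of finite length

Suppose now that (1) fails. The case $N=a=0$, $\beta\ge0$ is elementary. On $y=0$ we have $\Omega=0$ and

$$K=-\frac{\beta b^2(1+2x^2)}{4x^4}\le0 .$$

By reflection symmetry, a radial null geodesic with $\mathcal E=1$ and $\mathcal L=0$ stays in this plane, where $\dot\rho^2=e^{-K}\ge1$. It comes from infinity and hits the ring at a finite value of its affine parameter. This is a counterexample to the inaccessibility stated for that solution in [7, 10].

In general there is no such symmetry, and a narrowing channel may reflect geodesics as a magnetic mirror reflects charges. We must show that some geodesic gets through. The corresponding orbit of Störmer's problem was found by Malmquist and studied by Braun [14]. We will use a virial inequality and Ważewski's retraction principle [17].

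Normalize $\mathcal E=1$, and put $\chi=\Omega+\ell$ and $s=\chi/\rho$. Geodesics project to solutions of the Lagrangian $\frac12|\dot w|_h^2-\frac12s^2$ with

$$|\dot w|_h^2+s^2=v^2, \tag{12}$$

and each such solution lifts to a geodesic. It is null for $v=1$ and time-like for $0<v<1$. Fix any $v\in(0,1]$.

*Coordinates in a channel.* Choose a direction $\vartheta_0$ along which $\Psi$ is real and positive. On a sector about $\vartheta_0$, the function $\Psi$ is a coordinate covering a half-plane $\operatorname{Re}\Psi>\text{const}$. By (5), the map $\Psi\mapsto\psi+i\Omega$ has differential $\mathrm{id}+O(r)$ and moves points by $O(r|\Psi|)$. It is therefore injective on a distant half-plane. By the contraction principle, its image contains the half-strip

$$H=\{\psi\ge\psi_0,\ |\chi|\le2\}$$

when $\psi_0$ is large.

On $H$ we have $r\to0$ and $\vartheta\to\vartheta_0$ as $\psi\to\infty$. We take $\psi_0$ so large that $\rho<2$, and then (12) prevents orbits from reaching the sides $|\chi|=2$. In these coordinates, equations (3) give exactly

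$$h=G\Big(d\psi^2+\frac{d\chi^2}{\rho^2}\Big),\qquad G=\frac{e^K}{|\nabla\psi|^2},\qquad dK=\beta(\rho\psi_\rho\,d\psi+\psi_z\,d\chi). \tag{13}$$

*Choice of the channel.* Define $X=\psi\,\partial_\psi+\rho^2\chi\,\partial_\chi$. We claim that $\vartheta_0$, $\ell$ and $\psi_0$ can be chosen so that

$$\partial_\psi K\le0\quad\text{and}\quad XK=\beta\rho(\psi\psi_\rho+\rho\chi\psi_z)\le0\qquad\text{on }H. \tag{14}$$

This is trivial if $\beta=0$. Otherwise, (5) gives $\psi_\rho/|\nabla\psi|\to-\cos\vartheta_0$. So (14) holds for any $\ell$ and large $\psi_0$, provided $\beta\cos\vartheta_0>0$. There are three cases.

(i) If $N\ge1$, the admissible values of $e^{i\vartheta_0}$ are the vertices of a regular $(2N+1)$-gon. Both signs of $\cos\vartheta_0$ occur.

(ii) If $N=0$ and $\beta(a^2-b^2)<0$, then $e^{i\vartheta_0}=C^2/|C|^2$. Thus $\cos\vartheta_0=(b^2-a^2)/(a^2+b^2)$ has the sign of $\beta$.

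(iii) If $N=0$ and $a^2=b^2$, then $\cos\vartheta_0=0$ and the next order decides. Write $C^2=i\eta|C|^2$ with $\eta=\pm1$. Since $r=O(\psi^{-2})$ on $H$, equation (5) gives

$$\psi_\rho-i\psi_z=\frac{i\eta}{2|C|^2}\big[\psi^3+3i\psi^2\Omega+O(\psi)\big].$$

Consequently,

$$\partial_\psi K=-\frac{3\beta\eta\,\psi^2}{2|C|^2}\,[\chi-\ell+o(1)],\qquad XK=-\frac{\beta\eta\,\psi^3}{2|C|^2}\,[4\chi-3\ell+o(1)].$$

Both are negative on $H$ if $\ell=-3\operatorname{sgn}(\beta\eta)$ and $\psi_0$ is large. This proves the claim.

*The virial inequality.* Let $f=(\psi^2+\chi^2)/2$ and $I=h(X,\dot w)=G\dot f$. The equations of motion give

$$\dot I=\tfrac12(\mathrm{Lie}_Xh)(\dot w,\dot w)-s\,Xs .$$

On $H$, the quantities $\rho-1$, $\psi\,\partial_\psi\rho$ and $\partial_\chi\rho$ are all $O(r)$. Hence

$$\tfrac12(\mathrm{Lie}_Xh)(\dot w,\dot w)=\big[1+\tfrac12X\log G+O(r)\big]|\dot w|_h^2,\qquad Xs=[1+O(r)]\,s .$$

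By (5), $|\nabla\psi|^2$ is a constant times $|\Psi|^{2+2/\nu}[1+O(r)]$, and $X\log|\Psi|=1+O(r)$. So $X\log G=XK-2-2/\nu+O(r)$. After enlarging $\psi_0$, equations (12) and (14) yield

$$\dot I=\Big[\tfrac12XK-\frac1\nu+O(r)\Big]|\dot w|_h^2-[1+O(r)]\,s^2\le-c\,v^2 . \tag{15}$$

*An orbit that is never reflected.* Let $u_\parallel$ and $u_\perp$ be the $h$-orthonormal components of $\dot w$ along and across $X$. For large $f_0$, the arc $f=f_0$ crosses $H$, and $s$ is a monotone coordinate on it. The initial data on this arc with $I\ge0$ therefore form a closed hemisphere,

$$D=\{s^2+u_\perp^2+u_\parallel^2=v^2,\ u_\parallel\ge0\}.$$

While $I>0$, the function $f$ increases and the orbit stays in $H$.

Suppose every orbit starting in $D$ reached $I=0$. By (15) it would do so transversally, at a time depending continuously on the data. The values of $(s,u_\perp)$ at that time would define a continuous map from $D$ to the circle $s^2+u_\perp^2=v^2$. This map would be the identity on $\partial D$. But a disc does not retract onto its boundary.

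Some orbit therefore has $I>0$ throughout its maximal forward interval. By (15) that interval is finite. If $f$ stayed bounded, the orbit would remain in a compact set and could be continued. Hence $f\to\infty$ and $r\to0$. Finally, $K$ is bounded above on $H$ by (14), so (7) diverges along the orbit.

**Theorem 2.** *If (1) fails, there are null geodesics, and time-like geodesics of every energy per unit mass greater than one, that reach the ring in finite affine parameter with $|R|\to\infty$.*

Theorems 1 and 2 establish the criterion. Any higher multipole, however small its coefficient, destroys completeness. The NUT parameter can also reverse the roles of the two scalar fields. When $N=0$ and $|b|>|a|$, every phantom wormhole is complete, whereas the string ($\alpha^2=1$) and Kaluza-Klein ($\alpha^2=3$) dilatonic wormholes are not.

## IV. Motion Along the Valleys of the Metric

In this section $\beta\ne0$. The leading term of (6) then has the form

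$$-k_1r^{-m}\cos m(\vartheta-\vartheta_*),\qquad k_1>0,\quad m=2\nu+1 .$$

We call the directions $\vartheta_*$ valleys. Along them the ring lies at finite $h$-distance, even when (1) holds. A time-like curve that follows a valley at constant speed and fixed $\varphi$ reaches the ring in finite proper time. Thus the ring is not causally disconnected, and Theorem 1 needs its hypothesis on the acceleration. We now show that some natural trajectories also follow the valleys.

### IV.A. Rays that fall into a valley

Each problem below reduces to the zero level of a Hamiltonian

$$\frac1{2\mu}\big[e^{-K}(p_\rho^2+p_z^2)-W\big],$$

where $W$ and $\mu>0$ are functions of $(\rho,z)$. Where $W>0$, the orbits are the rays of a medium with refractive index $n=e^\Lambda=\sqrt{e^KW}$. If $\sigma$ is Euclidean arc length, then $d\lambda=(\mu/W)\,n\,d\sigma$.

Write the unit tangent as $-\cos\omega\,e_r+\sin\omega\,e_\vartheta$, and let a prime denote $d/d\sigma$. The ray equations are

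$$r'=-\cos\omega,\qquad r\vartheta'=\sin\omega,\qquad r\omega'=(1+r\Lambda_r)\sin\omega+\Lambda_\vartheta\cos\omega . \tag{16}$$

They imply

$$(nr\cos\omega)'=-n(1+r\Lambda_r),\qquad (nr\sin\omega)'=n\Lambda_\vartheta . \tag{17}$$

Consider a sector $S=\{0<r\le r_0,\ \vartheta_-\le\vartheta\le\vartheta_+\}$, and assume

$$W\ge c\mu\ \text{ and }\ \Lambda_r\ge0\ \text{ on }S,\qquad \pm\Lambda_\vartheta>0\ \text{ on }\vartheta=\vartheta_\pm . \tag{18}$$

Fix a point of $S$ with $\vartheta_-<\vartheta<\vartheta_+$, and launch rays from it with all angles $|\omega|\le\pi/2$. Follow each ray until $(\vartheta,\omega)$ first meets the boundary of $[\vartheta_-,\vartheta_+]\times[-\pi/2,\pi/2]$.

At $\omega=\pm\pi/2$ we have $\pm\omega'>0$. At a first contact with $\vartheta=\vartheta_\pm$ we have $\pm\omega>0$. Indeed, $\omega=0$ would give $\vartheta'=0$ and $\pm\vartheta''>0$, placing the ray outside $S$ just before. So every first contact is a transversal exit with $\omega\neq0$.

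The initial angles leading to an exit with $\omega>0$, and those leading to an exit with $\omega<0$, thus form disjoint relatively open sets. They contain $\pi/2$ and $-\pi/2$ respectively. By connectedness, some ray never exits.

On that ray $r$ decreases, and (17) bounds $\int n\,d\sigma$ by the initial value of $nr$. This forces $r\to0$, since otherwise the ray would continue forever in a compact set. It also makes $\int d\lambda$ finite.

**Lemma.** *Under (18), every point of $S$ off its two sides is the starting point of a ray that stays in $S$, has $|\omega|<\pi/2$, and reaches $r=0$ in finite $\lambda$.*

There is always a valley along which $\psi\to+\infty$. Adjacent valleys are $2\pi/m$ apart, which is less than the spacing $\pi/\nu$ of the zeros of $\operatorname{Re}\Psi$. So $\operatorname{Re}\Psi\ne0$ on some valley. The shift $\vartheta\to\vartheta+2\pi$ preserves valleys and reverses $\Psi$, so we may take $\operatorname{Re}\Psi>0$.

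Let $S_*$ be a narrow sector about this valley, with $r_0$ small. On it $\psi\ge cr^{-\nu}$, $K\le-cr^{-m}$ and $rK_r\ge cr^{-m}$. On its sides $\pm K_\vartheta\ge cr^{-m}$. Hence (18) holds on $S_*$ whenever

$$W\ge c\mu,\qquad r|\nabla\log W|=O(r^{-\nu}). \tag{19}$$

### IV.B. Space-like geodesics and charged particles

Space-like geodesics with $\mathcal E=\mathcal L=0$ and $\kappa=1$ have $W=\mu=1$, so (19) holds.

A particle with charge-to-mass ratio $q$ has Lagrangian $\frac12g(u,u)+qA(u)$, with $\kappa=-1$. Its conserved momenta are $E=\mathcal E+\frac q2e^\psi$ and $J=\mathcal L-\frac q2e^\psi\Omega$. They satisfy $\mathcal L+\Omega\mathcal E=J+\Omega E$. Thus $\mu=1$ and

$$W=\Big(E-\frac q2e^\psi\Big)^2-1-\frac{(J+\Omega E)^2}{\rho^2}. \tag{20}$$

Let $q<0$. On $S_*$ the term $q^2e^{2\psi}/4$ dominates, because $\Omega$ grows only as a power of $1/r$. So (19) holds for all $E$ and $J$. Also $\mathcal E>0$ there, so the motion is future-directed.

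If $q>0$, then $0<\mathcal E<E$, and (8) gives $|\Omega+J/E|\le\rho$. Under (1), the argument of section III.A confines the position and velocity to a compact set during any finite proper time.

**Theorem 3.** *Every wormhole with $\beta\ne0$ is space-like geodesically incomplete. For every $q<0$ and all $E,J$, it contains a charged trajectory that reaches the ring in finite proper time. In both cases $|R|\to\infty$ along the curve. If (1) holds, all trajectories with $q\ge0$ are complete.*

The two signs of $q$ are interchanged by the symmetry $A\to-A$.

### IV.C. Trajectories arriving from infinity

We now specialize to the dipole wormhole, $N=b=0$, with $\beta\neq0$ fixed and $|a|$ small. The map $(x,y)\to(-x,-y)$ allows us to take $a>0$. The functions $\psi$ and $\Omega$ are proportional to $a$, and $K$ is proportional to $a^2$. Therefore

$$\psi+i\Omega=\frac{ia\,e^{-i\vartheta/2}}{\sqrt{2r}}\,[1+O(r)],\qquad K=\frac{\beta a^2}{16r^2}\,[\cos2\vartheta+O(r)], \tag{21}$$

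uniformly in $a$. We apply the Lemma at $r=r_0=a^{3/4}$ and then continue the ray backward. All constants are independent of $a$, and $s=\Omega/\rho$.

*Charged particles for $\beta>0$.* Fix $q<-2$ and take $E=J=0$, so that $W=q^2e^{2\psi}/4-1$. On the sector $\pi/3\le\vartheta\le2\pi/3$ we have $\psi>0$, and hence

$$r|\nabla\log W|\le c\,a\,r^{-1/2}\le c\,a^{1/8}\,\frac{a^2}{r^2}. \tag{22}$$

For small $a$ the derivatives of $K$ dominate, and (18) holds. We start the ray of the Lemma at $\vartheta=5\pi/12$.

*Causal geodesics for $\beta<0$.* Fix $v\in(0,1]$ and take $\ell=0$, so that $W=v^2-s^2$. This is not positive on a whole sector. Replace it temporarily by a smooth positive function of $s^2$ that equals $W$ for $s^2\le v^2/4$ and is constant for $s^2\ge v^2/2$.

Put $\delta=\pi-\vartheta$ and $P=|\beta|a^2/(16r^2)$. Both $K$ and $s^2$ are even in $\delta$, by the symmetry $x\to-x$. On $|\delta|\le\pi/6$, equation (21) then gives

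$$r\Lambda_r=P[\cos2\delta+O(r)],\qquad \Lambda_\vartheta=-P\sin2\delta\,[1+O(r)],\qquad |s|\le c\,a|\delta|\,r^{-1/2}. \tag{23}$$

So (18) holds, and we start the ray of the Lemma at $\delta=\pi/12$. We must check that it avoids the region where $W$ was modified.

First, $\omega>0$ wherever $\delta>0$. Otherwise (17) would make $nr\sin\omega$ negative and decreasing from then on, which contradicts $nr\to0$. Symmetrically, $\omega<0$ wherever $\delta<0$. Thus $|\delta|$ never increases. Since $\delta=\omega=0$ is itself a solution, uniqueness gives $0<\delta\le\pi/12$ throughout.

Next, $\omega>\delta$ wherever $P\ge4$, that is, for $r\le r_1=a\sqrt{|\beta|}/8$. To see this, suppose $0<\omega\le\delta$ at such a point. In that wedge, (16) and (23) give

$$r\omega'=\sin\omega-P\,[\sin(2\delta-\omega)+O(r)\,\delta]\le-2\delta,\qquad r\delta'\ge-\delta .$$

Then $\delta-\omega$ and $2\delta-\omega$ are nondecreasing. The ray stays in the wedge with $\delta$ bounded below, so $\omega'\le-c/r$. As $\int d\sigma/r$ diverges, this contradicts $\omega>0$.

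For $r\le r_1$ we thus have $r\,d\delta/dr=\tan\omega\ge\delta$, and hence $\delta\le(\pi/12)\,r/r_1$. By (23), $|s|\le c\,a\,r_1^{-1/2}=O(a^{1/2})$ along the entire ray. For small $a$ the modification of $W$ is never encountered, and the ray represents a true geodesic.

*Backward continuation.* In both cases the backward tangent at the starting point has positive radial component. Its polar angle $\vartheta-\omega$ lies in $(-\pi/12,11\pi/12)$.

Since the conserved angular momentum vanishes, the ray equations extend smoothly across the axis to $\rho<0$. Let $d$ be the Euclidean distance to the two points $(\rho,z)=(\pm1,0)$. The straight half-line with this initial tangent satisfies $d\ge c_0(r_0+\sigma)$, for an absolute constant $c_0>0$.

Where $d\ge c_0r_0/2$, on either sheet, $\psi$ and $s$ are $O(a^{5/8})$. So $W$ is close to its positive value at infinity, and

$$|\nabla\Lambda|\le c\,(a^2d^{-3}+a\,d^{-3/2}).$$

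As long as the backward ray has turned by less than $c_0/2$, it satisfies $d\ge c_0(r_0+\sigma)/2$. Its curvature is at most $|\nabla\Lambda|$. Its total turning is therefore at most

$$c\,(a^2r_0^{-2}+a\,r_0^{-1/2})=O(a^{1/2}).$$

For small $a$ the threshold $c_0/2$ is never attained, and the ray extends to infinity.

**Theorem 4.** *Consider the dipole wormhole with fixed coupling. If $k>0$, then for each $v\in(0,1]$ and all sufficiently small $a\ne0$, a causal geodesic of asymptotic speed $v$ comes from infinity and ends on the ring at a finite value of its affine parameter. If $k<0$, the same holds for a charged trajectory, for each $q<-2$ and all sufficiently small $a\neq0$.*

By time reversal, the ring of a slowly rotating phantom dipole wormhole is visible from infinity. The incomplete geodesics are therefore not confined to the throat, as the numerical study in [6] had indicated.

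## V. The Singularity in Five Dimensions

For $\varepsilon=1$ and $\alpha^2=3$ we have $\beta=1/6$, and the solution lifts to a five-dimensional vacuum metric. With our Lagrangian the standard ansatz [18] is $ds_5^2=e^{2\psi/3}ds^2+e^{-4\psi/3}(dx^5+2A)^2$. Explicitly,

$$ds_5^2=e^{-4\psi/3}(dx^5)^2-2e^{-\psi/3}dx^5(dt+\Omega\,d\varphi)+e^{2\psi/3}(h+\rho^2d\varphi^2). \tag{24}$$

Its geodesics conserve $E=-p_t$, $J=p_\varphi$ and $p_5$. Those whose tangent has squared norm $\kappa$ reduce to the problem of section IV.A, with

$$\mu=e^{2\psi/3},\qquad W=E^2-2Ep_5e^\psi+\kappa e^{2\psi/3}-\frac{(J+\Omega E)^2}{\rho^2}. \tag{25}$$

If $Ep_5<0$, the second term is positive and dominates on $S_*$. Then (19) holds for every $\kappa$ and $J$, and the Lemma gives incomplete geodesics of all three causal types.

Reference [6] uses the different normalization $e^{-\psi/3}ds^2+e^{2\psi/3}(dx^5+A)^2$. For that metric $\mu=e^{-\psi/3}$, and $W$ is dominated on $S_*$ by $p_5^2e^{2\psi}/4$ when $p_5\neq0$. It is incomplete by the same argument.

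For the slowly rotating dipole wormhole, take $E=1$, $J=\kappa=0$ and $p_5=-3$ in (25). On the sector $\pi/3\le\vartheta\le2\pi/3$, equation (21) gives $\Omega^2/\rho^2\le4\psi^2\le3e^\psi$. Hence $W\ge3e^\psi$ and (22) holds. At infinity $W\to7$. Section IV.C then applies and produces an incomplete null geodesic arriving from infinity.

It remains to examine the curvature of (24). The local rescaling $x^5\to\xi x^5$, $t\to t/\xi$ multiplies the first term by $\xi^2$ and replaces $\Omega$ by $\xi\Omega$. The Kretschmann scalar depends only on $(\rho,z)$, so it is independent of $\xi$. By continuity it can be computed at $\xi=0$.

At $\xi=0$ the metric is a warped product of a Riemannian three-manifold with a flat Lorentzian plane, with warping function $e^{-\psi/6}$. The base, mixed and fiber contributions to the Kretschmann scalar are all nonnegative. The fiber contribution alone gives

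$$R_{ABCD}R^{ABCD}\ge4\Big(\frac1{36}\,e^{-K-2\psi/3}|\nabla\psi|^2\Big)^2 . \tag{26}$$

This diverges as $r\to0$ in the sectors used above, where $-K\ge cr^{-2\nu-1}$ and $\psi=O(r^{-\nu})$.

**Theorem 5.** *For $\varepsilon=1$ and $\alpha^2=3$, the vacuum lift of every wormhole (4) has incomplete time-like, null and space-like geodesics along which the Kretschmann scalar diverges. For the dipole wormhole with sufficiently small $a\ne0$, such a null geodesic arrives from infinity.*

The four-dimensional completeness therefore cannot be explained by all five-dimensional paths to the ring being endless. Momentum along the fifth dimension is electric charge, and it allows a geodesic to leave the channels defined by (9).

## VI. Conclusions

We have shown that condition (1) is necessary and sufficient for causal completeness of the ring wormholes (4), at any rotation rate. Table I summarizes the results.

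**Table I.** Completeness of the different classes of curves.

| Curves | Condition (1) holds | Condition (1) fails |
|---|---|---|
| Null geodesics | Complete | Incomplete |
| Time-like geodesics | Complete | Incomplete |
| Observers of bounded acceleration | Complete | Incomplete |
| Space-like geodesics | Incomplete | Incomplete if $\beta\ne0$ |
| Charged particles, $q<0$ | Incomplete | Incomplete if $\beta\ne0$ |
| Geodesics of the lift ($\varepsilon=1$, $\alpha^2=3$) | Incomplete | Incomplete |

In particular, the dilatonic dipole wormhole with $\alpha^2<4$ is complete for light, for free fall and for all observers of bounded acceleration, despite its unbounded curvature. This answers the question left open in [6]. The mechanism is four-dimensional. Rotation confines these curves to channels, the channels are infinitely long, and by (11) a finite integrated acceleration changes the impact parameter only by a finite amount.

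The geodesic form of wormhole cosmic censorship thus holds for causal geodesics in this family exactly under (1). Even then, it extends neither to charged matter nor to the Kaluza-Klein lift. We have not addressed the separate formulation in [9], which concerns the position of an area-minimizing throat.

Two questions remain. For the dipole wormhole, arrival from infinity was proved only for slow rotation and $k\ne0$, and for charged particles only when $q<-2$. Also, all particles were treated as test particles, so the effect of their backreaction on the ring is unknown.
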